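# Entropy bound on the magnetic enhancement of the dielectric constant of amorphous insulators

Claude

*Autonomous unpublished manuscript*

Tunneling states carrying an arbitrary system of spins are considered. We prove that the spins raise the resonant dielectric constant above its standard tunneling model value by less than $C(S/2+4)$, where $C$ is the standard logarithmic temperature slope and $S$ is the spin entropy per well. The bound holds at every magnetic field, temperature and coupling strength, and the coefficient $1/2$ is optimal. The nonmonotonic field dependence found earlier for spin $1/2$ is proved for any spin.

At millikelvin temperatures the dielectric constant $\varepsilon$ of several multicomponent glasses responds to a magnetic field $B$. In BaO-Al$_2$O$_3$-SiO$_2$ and in BK7 it passes through a maximum as the field grows [1, 2]. The isotope effect on polarization echoes in glycerol shows that spins can take part in such anomalies [3].

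The zero-field properties of these materials are usually attributed to tunneling states (TSs) in double well potentials [4]. The asymmetry $h$ and the tunneling matrix element $t$ (half the minimal gap) are distributed with the weight

$$P_0\,dh\,dt/t,\qquad -\infty<h<\infty,\quad 0<t<t_{\max}.\tag{1}$$

We impose no lower cutoff on $t$.

In "orbital" extensions of this model the field acts through an Aharonov-Bohm phase [5, 6]. In "spin" extensions it acts on a moment carried by the TS. Borisenko and Bakai [7, 8] considered a spin $1/2$ that may flip during tunneling. They diagonalized the four-level Hamiltonian and found a maximum of $\varepsilon(B)$ by numerical averaging.

Nuclear quadrupoles lead to a similar Hamiltonian [9], whose dielectric response was studied perturbatively in Ref. [10]. Burin et al. [11] showed that at low temperature the incomplete overlap of the spin ground states of the two wells reduces $\varepsilon$. The work closest to ours is that of Sereda, Polishchuk and Burin [12]. For nuclear spins $1$ and $3/2$ they found an enhancement proportional to the splitting divided by $T$, and traced it to the increased number of interwell resonances. Their exactly solved case contains a block with the same spectrum as the model of Ref. [7]. These results concern particular spins or limiting regimes. They leave open how large the enhancement can become when the resonances are numerous and overlap.

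In this communication we answer that question for all spin Hamiltonians. The physical idea comes from the theory of finite baths, where a two-state system hybridizes with a random bath of entropy $S$ once the coupling exceeds a value of order $e^{-S/2}$ [13]. Related thresholds have been proved for random block matrices [14]. Our upper bound assumes no randomness.

Let $H_l$ and $H_r$ be the spin Hamiltonians in the left and right wells. They are arbitrary Hermitian $d\times d$ matrices, independent of $h$ and $t$. They may contain Zeeman, quadrupole, hyperfine and exchange terms of any number of spins. With a unitary matrix $U$ describing the change of the spin state during tunneling,

$$H=\begin{pmatrix}H_l-h/2&-tU\\-tU^\dagger&H_r+h/2\end{pmatrix}.\tag{2}$$

The model of Ref. [7] has $H_l=H_r=-u\tau_z/2$ and $2tU=\Delta-iD\tau_y$.

We put $k_B=1$, measure energies in units of $T$, and write $\Lambda=t_{\max}/T$. Let $E_n$ be the levels of $H$, $\rho_n=e^{-E_n}/Z$ their populations, and $\Pi$ the projector onto the left well. An electric field shifts $h$ by $2\mathbf p\cdot\mathbf E$. As in Refs. [7, 12], the resonant response is the response at fixed populations. For isotropic dipoles of magnitude $p_0$ it is

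$$\varepsilon_{res}=C\int_0^\Lambda K(t)\frac{dt}{t},\qquad K=\int k\,dh,\qquad k=\sum_{E_n\ne E_m}\frac{\rho_n-\rho_m}{E_m-E_n}|\Pi_{nm}|^2,\tag{3}$$

with $C=4P_0p_0^2/3\varepsilon_0$. Let $K_0$ be the value of $K$ for a spinless TS. The change of $\varepsilon_{res}$ caused by the spins is $C\delta$, where

$$\delta=\int_0^\Lambda[K(t)-K_0(t)]\frac{dt}{t}.\tag{4}$$

Finally, let $S=(S_l+S_r)/2$, where $S_l$ and $S_r$ are the equilibrium entropies of $H_l$ and $H_r$ at the given $B$ and $T$. We shall prove the following for every fixed $\Lambda>0$.

i) For all $d$, $H_l$, $H_r$ and $U$,

$$\boxed{\delta<S/2+4.}\tag{5}$$

ii) The supremum of $\delta$ over all models with $d$ spin states is $[1/2+o(1)]\ln d$ as $d\to\infty$. Since $S\le\ln d$, the coefficient $1/2$ in (5) cannot be lowered.

iii) Let the splitting be of Zeeman type, $H_{l,r}=uA_{l,r}$ with $u\propto|B|/T$, and let $[A_l,UA_rU^\dagger]\neq0$. Then $\delta=\kappa u+o(u)$ as $u\to0$, with $\kappa>0$. If the ground states of $A_l$ and $A_r$ are nondegenerate, $\delta$ has a nonpositive limit as $u\to\infty$. The field dependence is then nonmonotonic.

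We begin with two general properties of (3). The levels and eigenvectors can be chosen analytic in $h$ [15]. Put $w_n=\Pi_{nn}$. Differentiation of the eigenvalue equation gives $dE_n/dh=1/2-w_n$, and shows that $\Pi_{nm}=0$ if $n\ne m$ and $E_n=E_m$. The usual splitting of the isothermal response [16] reads

$$\frac{d\langle\Pi\rangle}{dh}=k+\sum_n\rho_n\big(w_n-\langle\Pi\rangle\big)^2.\tag{6}$$

The left side integrates to 1, so $0\le K\le1$. Next, the fraction in (3) is the logarithmic mean of $\rho_n$ and $\rho_m$, which lies between their minimum and their arithmetic mean. Since $\Pi^2=\Pi$,

$$k\le\sum_n\rho_nw_n(1-w_n).\tag{7}$$

For a spinless TS, $k=2t^2\mathcal E^{-3}\tanh(\mathcal E/2)$ with $\mathcal E=\sqrt{h^2+4t^2}$. In polar coordinates, as $\Lambda\to\infty$,

$$\int_0^\Lambda K_0\frac{dt}t=\frac12\int_0^\pi\! d\phi\,\sin\phi\int_0^{2\Lambda/\sin\phi}\!\tanh\frac{\mathcal E}2\,\frac{d\mathcal E}{\mathcal E}=\ln\frac{2e^{\gamma+1}\Lambda}{\pi}+o(1),$$

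where $\gamma$ is Euler's constant. Thus $C$ is the slope of the standard law $\varepsilon_{res}=-C\ln T+\mathrm{const}$. Because $K_0\le1$, the integral minus $\ln\Lambda$ is nonincreasing. Therefore, for all $\Lambda$,

$$\int_0^\Lambda K_0\,dt/t>\ln\Lambda+1.12.\tag{8}$$

The main tool is a change of variable in the integral over $h$. Put $x=E_n+h/2$ and $y=E_n-h/2$. If $x$ is not an eigenvalue of $H_l$, the two components of an eigenvector satisfy

$$\psi_l=t(H_l-x)^{-1}U\psi_r,\qquad M(x)\psi_r=y\psi_r,\qquad M(x)=H_r-t^2U^\dagger(H_l-x)^{-1}U.$$

Hence the pairs $(n,h)$ with a given $x$ correspond to the $d$ eigenvalues $y_j$ of the Hermitian matrix $M(x)$. Their normalized right components $\varphi_j$ form an orthonormal basis. For equal $y_j$, orthogonality follows from $\Pi_{nm}=0$. Denoting the levels of $H_l$ by $a$, we have

$$w=f(s_j),\qquad f(s)=\frac s{1+s},\qquad s_j=\sum_a\frac{t^2c_{aj}}{(x-a)^2},\tag{9}$$

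where $c_{aj}=|\langle a|U|\varphi_j\rangle|^2$ has unit row and column sums.

Along a level, $dx=(1-w_n)dh$. By analyticity, either $x$ increases strictly, or $w_n\equiv1$ and the level does not contribute to (7). Consequently, for $0\le\xi<1$,

$$J(\xi)\equiv\int dh\sum_{\rho_n>\xi}w_n(1-w_n)=\int dx\,{\sum_j}'f(s_j),\tag{10}$$

where the prime retains the solutions with population above $\xi$.

The function $f$ is increasing, concave and subadditive, and $\int f(t^2/x^2)\,dx=\pi t$. By subadditivity each $a$ in (9) can be treated separately. If the sum over $j$ has at most $N$ terms, concavity gives

$$\int dx\,{\sum_j}'f\Big(\frac{t^2c_{aj}}{(x-a)^2}\Big)\le\int dx\,Nf\Big(\frac{t^2}{N(x-a)^2}\Big)=\pi t\sqrt N.\tag{11}$$

Concavity also gives $f(s_j)\ge\sum_ac_{aj}f\big(t^2/(x-a)^2\big)$. Together these estimates yield

$$\pi td\le J(0)\le\pi td^{3/2},\tag{12}$$

however strongly the resonances overlap.

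We now prove statement i). Adding constants to $H_l$ and $H_r$ only shifts $h$ and the zero of energy. We may therefore assume $\sum_ae^{-a}=\sum_be^{-b}=1$, where $b$ are the levels of $H_r$. Then $S_l=\sum_aae^{-a}$, and at most $e^z$ levels of either well lie below any energy $z$.

The Peierls inequality gives $Z\ge2\cosh(h/2)$, that is, $\rho_n\le(e^x+e^y)^{-1}$. Thus $\rho_n>\xi$ requires $x<x_\xi=\ln(1/\xi)$ and $y<y_\xi$, where $e^x+e^{y_\xi}=1/\xi$. The matrix $M(x)-y_\xi$ is a Schur complement of the left side of

$$\begin{pmatrix}H_l-x&-tU\\-tU^\dagger&H_r-y_\xi\end{pmatrix}\ge\begin{pmatrix}H_l-x-t&0\\0&H_r-y_\xi-t\end{pmatrix}.$$

It therefore has no more negative eigenvalues than the right side. So the primed sum in (10) contains at most $N_\xi=e^{x+t}+e^{y_\xi+t}=e^t/\xi$ terms.

Let $n_l(\xi)$ be the number of levels $a<x_\xi$, and apply (11) to each of them. The remaining levels together add at most $t^2/(x_\xi-x)^2$ to any $s_j$. On the half-line $x<x_\xi$ they contribute at most $\pi tN_\xi/2$. Hence

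$$J(\xi)\le\pi t\left[n_l(\xi)\sqrt{e^t/\xi}+e^t/(2\xi)\right].\tag{13}$$

For $t\le1/8$ put $\rho_*=64t^2$, and split each population in (7) as

$$\rho_n=(\rho_n-\rho_*)_++\min(\rho_n,\rho_*).\tag{14}$$

After integration over $h$, the first term gives $\int_{\rho_*}^1J(\xi)d\xi$. We exchange the order of integration and use $\int_0^1n_l\,d\xi=\sum_ae^{-a}=1$:

$$\int_0^{1/8}\frac{dt}t\int_{\rho_*}^1J\,d\xi\le\frac\pi8\int_0^1\Big[e^{1/16}n_l(\xi)+\frac{e^{1/8}}{2\sqrt\xi}\Big]d\xi<0.87.\tag{15}$$

The second term of (14) will be compared with its value without tunneling. Let $\rho$ be the Gibbs operator. At $t=0$ it equals

$$\rho^{(0)}=\mathrm{diag}\big(qe^{-H_l},\,(1-q)e^{-H_r}\big),\qquad q=(1+e^{-h})^{-1}.$$

Put $W=\partial_tH-\langle\partial_tH\rangle$, so that $\langle W^2\rangle\le1$. The element $(\partial_t\sqrt\rho)_{nm}$ is $-W_{nm}/2$ times the logarithmic mean of $\sqrt{\rho_n}$ and $\sqrt{\rho_m}$. The square of this mean is at most $(\rho_n+\rho_m)/2$. In the Hilbert-Schmidt norm this gives $\|\partial_t\sqrt\rho\|_2\le1/2$, and so

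$$\big\|\sqrt\rho-\sqrt{\rho^{(0)}}\big\|_2\le t/2.\tag{16}$$

Let $\ell=\ln(2/t)$. At $h=-2\ell$, Eq. (16) gives $\langle\Pi\rangle\le(\sqrt q+t/2)^2\le t^2$. The same bound holds for $1-\langle\Pi\rangle$ at $h=2\ell$. By (6), the region $|h|>2\ell$ contributes at most $2t^2$ to $K$.

For $|h|\le2\ell$ we use $w_n(1-w_n)\le[(\Pi-q)^2]_{nn}$. With $F(z)=\min(z,\sqrt{\rho_*})$,

$$\sum_n\min(\rho_n,\rho_*)w_n(1-w_n)\le\big\|F(\sqrt\rho)(\Pi-q)\big\|_2^2.\tag{17}$$

For Hermitian $Y$ and $Y'$ one has $\|F(Y)-F(Y')\|_2\le\|Y-Y'\|_2$, as is seen by taking matrix elements between the two eigenbases. Replacing $\rho$ by $\rho^{(0)}$ therefore changes the norm in (17) by at most $t/2$. By Minkowski's inequality, the integral of (17) over $|h|\le2\ell$ is at most $(\sqrt I+t\sqrt\ell)^2$, where

$$I=\int dh\Big[(1-q)^2\sum_a\min(qe^{-a},\rho_*)+q^2\sum_b\min\big((1-q)e^{-b},\rho_*\big)\Big].$$

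Since $dq=q(1-q)dh$, we have $I\le1$.

The entropy enters through the identity $\int_0^{1/8}\min(z,64t^2)\,dt/t=z(1-\ln z)/2$, valid for $0<z\le1$. The left well gives

$$\frac12\int_0^1(1-q)(1+S_l-\ln q)\,dq=\frac{S_l}4+\frac58,$$

and the right well gives the same with $S_r$. Thus

$$\int_0^{1/8}I\,dt/t=S/2+5/4.\tag{18}$$

The remaining terms, including the region $|h|>2\ell$, are bounded by

$$\int_0^{1/8}\big(2\sqrt\ell+t\ell+2t\big)dt\le\frac{\sqrt{1+\ln16}}4+\frac{\ln16+5/2}{128}<0.53.\tag{19}$$

Adding (15), (18) and (19), we get $\int_0^{1/8}K\,dt/t<S/2+2.65$. This proves (5) for $\Lambda\le1/8$. For larger $\Lambda$, the inequality $K\le1$ and Eq. (8) give

$$\delta<S/2+2.65+\ln8-1.12<S/2+4.$$

Statement i) is proved.

For statement ii) it remains to construct models that approach the bound. We use Gaussian integration by parts and the Poincaré inequality, in the manner customary for random matrices [17].

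Let $\nu$ be a Lipschitz probability density on the real line, supported in $[0,L]$. Take $H_l=H_r$ diagonal, with $N$ levels at the quantiles of $\nu$. For the moment replace $tU$ by $\lambda X$, where $\lambda=t/3$ and $X$ has independent centered complex Gaussian entries of variance $1/N$. Unitarity will be restored at the end. The norms of the real and imaginary parts of $X$ tend to $\sqrt2$ [18], so $\|X\|\le3$ with probability tending to 1. A bar will denote the average over $X$, and $c$ a constant independent of $N$.

Consider any sequence with $\lambda\to0$ and $\theta=(N\lambda^2)^{-1}\to0$. Put $\eta=\lambda^2\theta^{1/5}$, so that $\eta/\lambda^2\to0$ and $N\eta\to\infty$. Fix $h$ and $E$ such that $\nu$ is positive at $x=E+h/2$ and $y=E-h/2$. For the blocks of $G=(H-E-i\eta)^{-1}$ define

$$m_\alpha=N^{-1}\mathrm{Sp}\,G_{\alpha\alpha},\qquad R_{\alpha\beta}=\eta N^{-1}\overline{\|G_{\alpha\beta}\|_2^2},\qquad\alpha,\beta\in\{l,r\}.$$

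The identity $\eta GG^\dagger=\eta G^\dagger G=\mathrm{Im}\,G$ gives $\|G_{lr}\|_2=\|G_{rl}\|_2$ and

$$R_{ll}+R_{lr}=\mathrm{Im}\,\overline m_l,\qquad R_{rr}+R_{lr}=\mathrm{Im}\,\overline m_r.\tag{20}$$

The Poincaré inequality bounds the variance of a function of $X$ by $N^{-1}$ times the mean sum of its squared derivatives with respect to $X_{aj}$ and $X_{aj}^*$. It gives

$$\mathrm{Var}\,m_l\le\lambda^2N^{-3}\,\overline{\|G\Pi G\|_2^2}\le\lambda^2N^{-2}\eta^{-3}\,\mathrm{Im}\,\overline m_l,$$

and likewise for $m_r$. With our choice of $\eta$,

$$(\lambda^2/\eta)^2\,\mathrm{Var}\,m_\alpha\le\theta\,\mathrm{Im}\,\overline m_\alpha.\tag{21}$$

The function $\mu_N(z)=N^{-1}\sum_a(a-z)^{-1}$ differs from the Stieltjes transform of $\nu$ by at most $\pi/(N\,\mathrm{Im}\,z)$. That transform is bounded and continuous up to the real axis, where its imaginary part is $\pi\nu$. Put $z=x+i\eta+\lambda^2\overline m_r$ and $g_a=(a-z)^{-1}$. Then

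$$N^{-1}\sum_a|g_a|^2=\mathrm{Im}\,\mu_N(z)/\mathrm{Im}\,z\le c/\eta.\tag{22}$$

Integration by parts in the diagonal elements of $(H-E-i\eta)G=1$ gives $\overline{(a-x-i\eta-\lambda^2m_r)G_{aa}}=1$. We multiply by $g_a$, average over $a$, and apply the Schwarz inequality with (20)–(22):

$$|\overline m_l-\mu_N(z)|\le c\,(\theta\,\mathrm{Im}\,\overline m_l\,\mathrm{Im}\,\overline m_r)^{1/2}.$$

The same holds with the wells exchanged. Hence both $\overline m_\alpha$ are bounded, $z\to x$, and

$$\mathrm{Im}\,\overline m_l\to\pi\nu(x),\qquad\mathrm{Im}\,\overline m_r\to\pi\nu(y),\qquad\frac{\lambda^2}N\sum_a|g_a|^2\to\frac{\nu(x)}{\nu(y)}.\tag{23}$$

For right-well indices $b$ and $j$, the resolvent equation can be written as

$$\Xi_{ab}\equiv(a-x-i\eta-\lambda^2m_r)G_{ab}=\lambda\sum_j\Big(X_{aj}-\frac1N\frac\partial{\partial X^*_{aj}}\Big)G_{jb}.$$

Under the Gaussian average, the operator in parentheses is the adjoint of $N^{-1}\partial/\partial X_{aj}$. Also $\partial G_{jb}/\partial X_{aj'}=\lambda G_{ja}G_{j'b}$. Two integrations by parts then give

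$$\overline{|\Xi_{ab}|^2}=\frac{\lambda^2}N\sum_j\overline{|G_{jb}|^2}+\frac{\lambda^4}{N^2}\,\overline{\Big|\sum_jG_{ja}G_{jb}^*\Big|^2}.\tag{24}$$

Now write $G_{ab}=g_a\Xi_{ab}+\lambda^2(m_r-\overline m_r)g_aG_{ab}$, and use the norm whose square is $\eta N^{-1}\sum_{ab}\overline{|\cdot|^2}$. By (24), the first term has squared norm at least $R_{rr}\lambda^2N^{-1}\sum_a|g_a|^2$. By (21), (22) and $\sum_b|G_{ab}|^2\le\eta^{-2}$, the second has squared norm at most $c\theta$. So $R_{lr}\ge R_{rr}\nu(x)/\nu(y)-o(1)$. With (20) and (23) this becomes

$$\liminf R_{lr}\ge\frac{\pi\nu(x)\nu(y)}{\nu(x)+\nu(y)}.\tag{25}$$

To pass from $R_{lr}$ to $k$, note that $2\|G_{lr}\|_2^2=\|[G,\Pi]\|_2^2$. Therefore

$$\frac\eta\pi\|G_{lr}\|_2^2=\sum_{E_n\ne E_m}|\Pi_{nm}|^2\,\Gamma_{nm}(E),\qquad\Gamma_{nm}=\frac\eta{2\pi}\Big|\frac1{E_n-E-i\eta}-\frac1{E_m-E-i\eta}\Big|^2.\tag{26}$$

With $E_{nm}=E_n-E_m$, the integral of $\Gamma_{nm}$ is $E_{nm}^2/(E_{nm}^2+4\eta^2)\le1$. Only $O(\sqrt\eta)$ of it comes from points farther than $\sqrt\eta$ from both levels. Take the bounded Lipschitz function

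$$\Phi(E)=\frac{\min(1,e^{-E})}{2\zeta\cosh(h/2)},\qquad\zeta=\int\nu(x)e^{-x}dx.$$

Then $\int\Phi\,\Gamma_{nm}\,dE\le\min[\Phi(E_n),\Phi(E_m)]+c(|E_{nm}|+\sqrt\eta)$.

When $\|X\|\le3$, tunneling moves the levels by at most $3\lambda$, so $\Phi(E_n)\le[1+o(1)]N\rho_n$. In addition, $\sum|\Pi_{nm}|^2=N$ and $\sum|E_{nm}||\Pi_{nm}|^2\le\sqrt N\,\|[H,\Pi]\|_2\le c\lambda N$. Thus the integral of (26) against $\Phi/N$ is at most $k+o(1)$. For arbitrary $X$ it is at most $\max\Phi$. Averaging gives

$$\overline k\ge\pi^{-1}\int\Phi\,R_{lr}\,dE-o(1).$$

We apply Fatou's lemma in $E$ and in $h$, using (25) and $dE\,dh=dx\,dy$:

$$\liminf\overline K\ge K_\nu\equiv\frac1\zeta\iint\frac{dx\,dy}{e^x+e^y}\,\frac{\nu(x)\nu(y)}{\nu(x)+\nu(y)}.\tag{27}$$

For $\nu\propto e^x$ on $[0,L]$ this expression equals $(2/L)\ln\cosh(L/2)$, which tends to 1 as $L\to\infty$. Rounding the two edges gives Lipschitz densities with $K_\nu$ arbitrarily close to 1.

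The sequence $\lambda$ was arbitrary, so (27) holds uniformly in the window $N^{-1/2}\ln N\le\lambda\le1/\ln N$. The logarithmic width of this window is $[1/2-o(1)]\ln N$. Since $K\le1$, the event $\|X\|>3$ contributes only $o(\ln N)$ to the mean of $\int K\,dt/t$ over the window. For some $X$ with $\|X\|\le3$, the integral is therefore at least $[K_\nu/2-o(1)]\ln N$.

To restore unitarity, we embed $V=X/3$ in its Halmos dilation [19],

$$U=\begin{pmatrix}V&(1-VV^\dagger)^{1/2}\\(1-V^\dagger V)^{1/2}&-V^\dagger\end{pmatrix},$$

and give the $N$ added states of each well an energy $\Omega$. As $\Omega\to\infty$, the terms of $k$ connecting distinct limiting levels converge to their former values. All other terms are nonnegative. By Fatou's lemma the lower bound survives, to any desired accuracy, at a large finite $\Omega$.

This gives $d=2N$, and one more decoupled high level covers odd $d$. The term $K_0$ in (4) subtracts only a constant. Letting $K_\nu\to1$ proves statement ii).

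We turn to statement iii). A change of basis in the right well makes $U=1$. Let $J_1(v)$ be the quantity $J(0)$ for $u=1$ and $t=v$.

The lower bound in (12) is now strict. Indeed, $f$ is strictly concave, and for $x$ below the spectrum of $A_l$ different levels give different values of $(x-a)^{-2}$. Equality would force every $\varphi_j$ to be an eigenvector of $A_l$ for almost all such $x$. Then $M(x)$, and hence $A_r$, would commute with $A_l$.

Consider first $t=uv$ with $v\le v_0$. At fixed $v$ and $h/u$ the eigenvectors do not depend on $u$, and $\rho_n\to1/(2d)$ as $u\to0$. Equations (7) and (12) supply an integrable majorant. So $K/u\to J_1(v)/(2d)$ and $K_0/u\to\pi v/2$, and these limits may be integrated with $dv/v$ up to $v_0$.

For $v_0u\le t\le\Lambda$, with $v_0$ large and $u$ small, we claim that

$$|K-K_0|\le cu^2/t,\tag{28}$$

where $c$ now depends only on $\Lambda$, $A_l$ and $A_r$. We may take $A_{l,r}$ traceless. The spectrum consists of two groups near $\pm\mathcal E/2$, with spectral projectors $Q_\pm$ that differ by $O(u/\mathcal E)$ from their values at $u=0$. At $u=0$ the operator $Q_\pm\Pi Q_\pm$ is proportional to $Q_\pm$. Transitions within a group therefore contribute $O(u^2/\mathcal E^2)$ to $k$.

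Transitions between the groups contribute

$$\frac2Z\int_0^1ds\;\mathrm{Sp}\big[e^{-sH}Q_+\Pi Q_-\,e^{-(1-s)H}Q_-\Pi Q_+\big].\tag{29}$$

This expression is analytic in a complex disk $|u|\le c_0\min(\mathcal E,1)$ with a small constant $c_0$. In the disk, $|Z|\ge e^{\mathcal E/2}/c$ and $\|e^{-sH}\|\le ce^{s\mathcal E/2}$. Since $\|[H,\Pi]\|=t$, the contour integral for $Q_\pm$ gives $\|[Q_\pm,\Pi]\|\le ct/\mathcal E$. Hence (29) is $O(t^2/\mathcal E^2)$ throughout the disk.

At $u=0$, expression (29) equals the spinless $k$. Its linear term is a combination of $\mathrm{Sp}\,A_l$ and $\mathrm{Sp}\,A_r$, and vanishes. Cauchy's estimate bounds the remainder by $cu^2t^2(\mathcal E^{-4}+\mathcal E^{-2})$. Integration over $h$ proves (28).

The range $t>v_0u$ thus adds $O(u/v_0)$ to $\delta$. Taking $u\to0$ and then $v_0\to\infty$, we obtain the finite coefficient

$$\kappa=\frac1{2d}\int_0^\infty\big[J_1(v)-\pi vd\big]\frac{dv}v>0.\tag{30}$$

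For $u\to\infty$, shift both ground energies to zero, and let $\Theta\le1$ be the modulus of the overlap of the two spin ground states. At fixed $t$ and $h\ne0$, the two lowest levels become a spinless TS with matrix element $\Theta t$. The terms of $k$ involving other levels tend to zero. We have $k\le1/4$, and (6) controls the tails in $h$ because $\langle\Pi\rangle$ converges too. Hence $K(t)\to K_0(\Theta t)$. The majorant $K\le\pi td^{3/2}$ then gives

$$\lim_{u\to\infty}\delta=-\int_{\Theta\Lambda}^\Lambda K_0\,\frac{dt}t\le0,\tag{31}$$

which completes the proof of iii). For $\Theta\Lambda\gg1$ this limit is $\ln\Theta$, the overlap reduction of Ref. [11]. In the model of Ref. [7] the hypotheses of iii) hold whenever $\Delta D\ne0$.

Relaxation can be included as in Refs. [7, 8], by dividing the last term of (6) by $1-i\omega\tau$. If $\tau$ depends only on $t$ and $T$, the difference from the spinless ensemble is exactly

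$$\Delta\varepsilon(\omega)=C\int_0^\Lambda(K-K_0)\,\frac{-i\omega\tau}{1-i\omega\tau}\,\frac{dt}t.\tag{32}$$

The static dielectric constant is thus independent of the field for any spin system. For constant $\tau$, $\Delta\varepsilon'=-\omega\tau\,\Delta\varepsilon''$, which explains the coinciding extrema computed in Ref. [7]. If $\tau$ is nonincreasing in $t$, as in Ref. [8], then $\Delta\varepsilon'/C$ is a superposition of the quantities (4) with different cutoffs and nonnegative weights of total at most 1. So (5) also bounds $\Delta\varepsilon'(\omega)/C$.

For a Zeeman-split center of spin $j$, the field-induced maximum is therefore lower than $C[\tfrac12\ln(2j+1)+4]$, whatever the magneton, the $g$-tensors and the spin-flip amplitudes. If there is a zero-field splitting, the reference level is the standard tunneling model value rather than $\varepsilon(B=0)$. The additive constant is not optimized, and it is too large to exclude spin models on the basis of the data of Refs. [1, 2]. The sign in (30) is more restrictive: no choice of spin in the class iii) gives an initial decrease of $\varepsilon_{res}$.

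As in Refs. [7, 12], these conclusions concern noninteracting TSs with equilibrium populations, in linear response, at frequencies below the relevant gaps. The models of statement ii) establish optimality and are not proposed for a particular glass.

In summary, the enhancement of the resonant dielectric constant by spins attached to tunneling states is limited, in units of the logarithmic slope, by half the spin entropy plus a universal constant. With $d$ spin states the largest possible enhancement is asymptotically $\tfrac12C\ln d$. For noncommuting Zeeman couplings with nondegenerate ground states, the dielectric constant rises linearly with $|B|$ and eventually returns to or below its zero-field value, for any spin.

[1] P. Strehlow, M. Wohlfahrt, A. G. M. Jansen, R. Haueisen, G. Weiss, C. Enss and S. Hunklinger, Phys. Rev. Lett. 84, 1938 (2000).

[2] M. Wohlfahrt, P. Strehlow, C. Enss and S. Hunklinger, Europhys. Lett. 56, 690 (2001).

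[3] P. Nagel, A. Fleischmann, S. Hunklinger and C. Enss, Phys. Rev. Lett. 92, 245511 (2004).

[4] P. Esquinazi (ed.), *Tunneling Systems in Amorphous and Crystalline Solids* (Springer, Berlin, 1998).

[5] S. Kettemann, P. Fulde and P. Strehlow, Phys. Rev. Lett. 83, 4325 (1999).

[6] G. Jug, Phys. Rev. B 79, 180201 (2009).

[7] A. Borisenko and A. Bakai, arXiv:cond-mat/0509116.

[8] A. Borisenko and A. Bakai, arXiv:cond-mat/0603465.

[9] A. Würger, A. Fleischmann and C. Enss, Phys. Rev. Lett. 89, 237601 (2002).

[10] D. Bodea and A. Würger, J. Low Temp. Phys. 136, 39 (2004); A. Akbari, D. Bodea and A. Langari, arXiv:0710.2222.

[11] A. L. Burin, I. Ya. Polishchuk, P. Fulde and Y. Sereda, Phys. Rev. Lett. 96, 025505 (2006); Phys. Rev. B 73, 014205 (2006).

[12] Y. Sereda, I. Ya. Polishchuk and A. L. Burin, arXiv:cond-mat/0607097.

[13] M. Esposito and P. Gaspard, arXiv:cond-mat/0308140; P. J. D. Crowley and A. Chandran, SciPost Phys. 12, 103 (2022).

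[14] B. Stone, F. Yang and J. Yin, arXiv:2312.07297; J. Fan, B. Stone, F. Yang and J. Yin, arXiv:2504.00512.

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Ch. II.

[16] R. M. Wilcox, Phys. Rev. 174, 624 (1968).

[17] L. Pastur and M. Shcherbina, *Eigenvalue Distribution of Large Random Matrices* (AMS, Providence, 2011).

[18] S. Geman, Ann. Probab. 8, 252 (1980).

[19] P. R. Halmos, Summa Brasil. Math. 2, 125 (1950).
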